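\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newcommand{\mv}[1]{\boldsymbol{#1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\poly}{{\rm poly}}

\title{The Complexity of Max-Min Throughput Optimization in Multi-Antenna Wireless Powered Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a multi-antenna wireless powered communication network (WPCN), an access point (AP) charges its users by energy beamforming in the downlink (DL) and then receives their simultaneous transmissions in the uplink (UL). Liu, Zhang and Chua posed the problem of maximizing the minimum throughput over the time allocation, energy beams, transmit powers and linear receivers. They proved that an alternating algorithm converges to the optimum when the time allocation is fixed, and left that allocation to an exhaustive search. In this paper, we first make their theorem quantitative: the algorithm converges quadratically with an absolute constant, after an initial phase whose worst-case length we determine up to a constant factor. Then, we solve the joint problem to relative accuracy $\varepsilon$ in time $\varepsilon^{-1/2}$ times a polynomial in the input length and $\log(1/\varepsilon)$. Furthermore, we prove that the joint problem is NP-hard, and that the exponent $1/2$ is optimal under the strong exponential time hypothesis. Both lower bounds hold even for real, reciprocal and linearly independent channels.
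\end{abstract}

\section{Introduction}

Wireless power transfer lets terminals without a power supply communicate with the energy they collect from an access point (AP). In the harvest-then-transmit protocol of \cite{Ju}, each block of such a wireless powered communication network (WPCN) is divided between downlink (DL) charging and uplink (UL) transmission. Liu, Zhang and Chua \cite{LZC} studied this protocol with a multi-antenna AP and simultaneous UL transmissions, under the max-min throughput criterion. Their main result \cite[Theorem 4.2]{LZC} is that, for a fixed time allocation, alternating between the DL and UL designs converges to the global optimum. No rate of convergence is given there, and the search over the time allocation has no accuracy guarantee.

More is known about problems without a time allocation. The balancing of signal-to-interference-plus-noise ratios (SINRs) by power control and receive beamforming \cite{Yates}, \cite{SB} is solvable in polynomial time by bisection \cite{LHD}, \cite{LSLL}. Fixed-point iterations converge geometrically, at a rate that depends on the channels \cite{LSLL}, \cite{PC}. For power minimization with given SINR targets, a matrix-based iteration converges quadratically when the interference functions are smooth \cite{BS}. The time allocation itself is easy to optimize when the users do not interfere, as with time division \cite{Ju}, \cite{Sun} or zero-forcing receivers \cite{LZC}, because the problem is then convex. With optimal linear receivers, the throughput in the numerical example of \cite{LZC} is still unimodal in the time allocation. This suggests that the joint problem might be solvable in polynomial time. To our knowledge, the question has remained open.

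In this paper, we answer it and find the optimal dependence of the running time on the accuracy. First, we show that the algorithm of \cite{LZC} reaches relative accuracy $\varepsilon$ in $10D_1+\log_2\log_2(1/\varepsilon)+O(1)$ iterations, where $D_1$ is the logarithmic distance between the initial and optimal powers. The linear dependence on $D_1$ is necessary. Second, we solve the joint problem through a number of semidefinite programs (SDPs) proportional to $\varepsilon^{-1/2}$. Finally, we show that the throughput can have exponentially many local maxima, that the joint problem is NP-hard, and that any exponent below $1/2$ would refute the strong exponential time hypothesis (SETH) \cite{IP}.

Several of our tools come from other fields. We use a regularized form of Barthe's log-determinant potential \cite{Barthe}, and our estimate of its third derivative is a form of the Hessian stability proved in \cite{JLT}. That a single non-convex direction can cause NP-hardness was discovered for quadratic programming by Pardalos and Vavasis \cite{PV}. Encoding many variables as the digits of one number follows Matsui \cite{Matsui}, and an $\varepsilon^{-1/2}$ scheme for that quadratic problem is due to Vavasis \cite{Vavasis}. We also use the local distributions of Sherali and Adams \cite{SA}, with a repair argument of the kind found in \cite{RS}.

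Section \ref{sec:model} describes the model, and Section \ref{sec:problem} reduces the problem to a curve of balanced powers. Section \ref{sec:fixed} treats a fixed time allocation, Section \ref{sec:joint} treats the joint problem, and Section \ref{sec:conclusion} concludes. The proofs are in the Appendix.

{\it Notation}: Vectors and matrices are in bold face, and inequalities between vectors hold entry by entry. We write $\mv{e}_i$ for a coordinate vector, $\mv{1}$ for the all-one vector, $(\cdot)^H$ for the conjugate transpose, and $\mv{S}\succeq\mv{0}$ for a positive semidefinite matrix. The symbol $\poly(\cdot)$ stands for a polynomially bounded quantity. Rates are in nats.

\section{System Model}\label{sec:model}

We use the model of \cite{LZC}. An AP with $M$ antennas serves $K$ single-antenna users. User $k$ has a nonzero DL channel $\mv{g}_k\in\mathbb{C}^M$ and a nonzero UL channel $\mv{h}_k\in\mathbb{C}^M$. The channels are \emph{reciprocal} if $\mv{g}_k=\mv{h}_k$ for all $k$. By scaling the channels, we normalize the noise power, the harvesting efficiency and the AP's power budget to one.

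For a fraction $\tau$ of the block, the AP sends energy beams $\mv{v}_i$ with covariance $\mv{S}=\sum_i\mv{v}_i\mv{v}_i^H$, where $\Tr(\mv{S})\le1$. In the remaining time, user $k$ may transmit with any power $p_k$ up to
\begin{align}
\bar P_k(\mv{S},\tau)=\frac{\tau}{1-\tau}\,\mv{g}_k^H\mv{S}\mv{g}_k .
\end{align}
With receivers $\mv{W}=\{\mv{w}_1,\dots,\mv{w}_K\}$, its SINR is
\begin{align}
\gamma_k(\mv{p},\mv{w}_k)=\frac{p_k|\mv{w}_k^H\mv{h}_k|^2}{\|\mv{w}_k\|^2+\sum_{j\ne k}p_j|\mv{w}_k^H\mv{h}_j|^2}.
\end{align}
Let $\mv{C}=\mv{I}+\sum_jp_j\mv{h}_j\mv{h}_j^H$. The minimum-mean-square-error (MMSE) receiver $\mv{w}_k\propto\mv{C}^{-1}\mv{h}_k$ attains the largest SINR, namely
\begin{align}\label{eq:mmse}
\Gamma_k(\mv{p})=p_k\mv{h}_k^H\Big(\mv{I}+\sum_{j\ne k}p_j\mv{h}_j\mv{h}_j^H\Big)^{-1}\mv{h}_k .
\end{align}

Let $\Lambda\ge\max\{2,K,M\}$ be the least integer such that all $\|\mv{g}_k\|^2$ and $\|\mv{h}_k\|^2$ lie in $[1/\Lambda,\Lambda]$. Running times refer to rational input of binary length $L$, so that $\ln\Lambda=O(L)$.

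\section{Problem Formulation}\label{sec:problem}

The problem of \cite{LZC} is
\begin{align}\label{eq:main}
\mathop{\mathtt{Maximize}}_{\tau,\mv{p},\mv{W},\mv{S}}&~~\min_{1\le k\le K}(1-\tau)\ln\big(1+\gamma_k(\mv{p},\mv{w}_k)\big)\nonumber\\
\mathtt{Subject\ to}&~~0<\tau<1,\quad \mv{S}\succeq\mv{0},\quad\Tr(\mv{S})\le1,\nonumber\\
&~~0\le p_k\le\bar P_k(\mv{S},\tau),~\forall k.
\end{align}
Its optimal value is denoted by $R^*$. For $0<\varepsilon\le1/2$, an \emph{$\varepsilon$-solution} is a feasible design together with a rational number $\hat R\ge(1-\varepsilon)R^*$ that does not exceed the throughput of the design.

To a common SINR $\gamma$ we associate $\beta=\gamma/(1+\gamma)$ and $r=\ln(1+\gamma)$. The first two parts of the next proposition are essentially standard \cite{Yates}. The third part underlies both of our upper bounds.

\begin{proposition}\label{prop:curve}
There are $\gamma_{\max}\in(0,\infty]$ and a real-analytic curve of \emph{balanced powers} $\mv{p}(\gamma)>\mv{0}$, $0<\gamma<\gamma_{\max}$, with the following properties, where $s=\sum_k\ln p_k(\gamma)$ and $\mu_k=d\ln p_k/d\beta$.
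\begin{itemize}
\item[1)] $\Gamma_k(\mv{p}(\gamma))=\gamma$ for all $k$. If $\min_k\Gamma_k(\tilde{\mv{p}})\ge\gamma>0$, then $\gamma<\gamma_{\max}$ and $\tilde{\mv{p}}\ge\mv{p}(\gamma)$.
\item[2)] $s$ increases from $-\infty$ to $\infty$, and $\mu_k\ge1/(\beta(1-\beta))$. In particular, $p_k(\gamma)/\gamma$ is non-decreasing.
\item[3)] $|d\ln\mu_k/ds|\le1$ for all $k$.
\end{itemize}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:curve}.
\end{IEEEproof}

Define the DL cost of a power vector, and its value along the curve, by
\begin{align}
E(\mv{p})=\min\{\Tr(\mv{Z}):\mv{Z}\succeq\mv{0},~\mv{g}_k^H\mv{Z}\mv{g}_k\ge p_k,~\forall k\},\qquad F(\gamma)=E(\mv{p}(\gamma)).
\end{align}
The powers $\mv{p}$ can be supplied exactly when $E(\mv{p})\le\tau/(1-\tau)$. The function $E$ is monotone, positively homogeneous, and at least $\max_kp_k/\Lambda$. By Proposition \ref{prop:curve}, $F$ therefore increases strictly and continuously from $0$ to $\infty$. The best common SINR for a given $\tau$ solves $F(\gamma)=\tau/(1-\tau)$, and
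\begin{align}\label{eq:ratio}
R^*=\sup_{0<\gamma<\gamma_{\max}}R(\gamma),\qquad R(\gamma)=\frac{\ln(1+\gamma)}{1+F(\gamma)}.
\end{align}

\section{Optimal Solution for Fixed Time Allocation}\label{sec:fixed}

In this section, we fix $\tau$ and write $\gamma^*$ for the optimal common SINR. Table \ref{alg:1} restates the algorithm of \cite{LZC}. The spectral radius tracked in that paper is the reciprocal of $\gamma^{(n)}$. As in \cite{LZC}, both subproblems are solved exactly, and the UL step returns the MMSE receivers of the balanced powers.

\begin{table}[htp]
\caption{Algorithm I: Alternating Optimization \cite{LZC}}\label{alg:1}
\hrule\vspace{0.2cm}
\begin{itemize}
\item[a)] Choose a feasible $\mv{S}^{(1)}$ that gives every user positive energy.
\item[b)] For $n=1,2,\dots$:
\begin{itemize}
\item[1)] UL: let $\gamma^{(n)}$ be the largest common SINR attainable with $\mv{S}^{(n)}$, and let $\mv{W}^{(n)}$ be the MMSE receivers of $\mv{p}(\gamma^{(n)})$;
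\item[2)] DL: obtain $\mv{S}^{(n+1)}$ by maximizing the minimum SINR over $(\mv{S},\mv{p})$ with $\mv{W}=\mv{W}^{(n)}$.
\end{itemize}
\end{itemize}
\vspace{0.2cm}\hrule
\end{table}

We measure the error by
\begin{align}
D_n=\sum_{k=1}^K\ln\frac{p_k(\gamma^*)}{p_k(\gamma^{(n)})}\ \ge\ K\ln\frac{\gamma^*}{\gamma^{(n)}}\ \ge\ 0 .
\end{align}

\begin{theorem}\label{thm:rate}
For all channels, all $\tau$ and every initialization, Algorithm I satisfies
\begin{align}\label{eq:rate}
D_{n+1}\le\tfrac52D_n^2,\qquad\text{and}\qquad D_{n+1}\le D_n-\tfrac1{10}~\text{ whenever }D_n\ge\tfrac15 .
\end{align}
Hence $\gamma^{(n)}\ge(1-\varepsilon)\gamma^*$ for all $n\ge1+\lceil10D_1\rceil+\lceil\log_2\log_2(1/\varepsilon)\rceil$. If $\mv{S}^{(1)}=\mv{I}/M$, then $D_1\le K\ln(\Lambda^6/(1-\tau))$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:rate}.
\end{IEEEproof}

The term linear in $D_1$ cannot be removed.

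\begin{proposition}\label{prop:slow}
There are reciprocal instances with $K=M=3$ and arbitrarily large $D_1$ in which $\gamma^{(n)}<\frac34\gamma^*$ for all $n\le D_1/4-1$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:slow}.
\end{IEEEproof}

\section{Joint Design}\label{sec:joint}

In this section, we optimize $\tau$ as well. We first give an algorithm and then show that its dependence on $\varepsilon$ is optimal.

\subsection{Approximation Algorithm}

We sample the curve $\mv{p}(\gamma)$ uniformly in $s$ and replace each arc by its chord. For adjacent samples $(r_i,\mv{p}^{(i)})$ and $(r_{i+1},\mv{p}^{(i+1)})$, the best point of the chord is found by the SDP
\begin{align}\label{eq:sdp}
\mathop{\mathtt{Maximize}}_{a,b\ge0,\ \mv{Z}\succeq\mv{0}}&~~ar_i+br_{i+1}\nonumber\\
\mathtt{Subject\ to}&~~a+b+\Tr(\mv{Z})\le1,\nonumber\\
&~~ap_k^{(i)}+bp_k^{(i+1)}\le\mv{g}_k^H\mv{Z}\mv{g}_k,~\forall k.
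\end{align}
Appendix \ref{app:curve} shows that each sample is obtained by minimizing the convex function
\begin{align}
\Phi(\mv{x})=\ln\det\Big(\mv{I}+\sum_ke^{x_k}\mv{h}_k\mv{h}_k^H\Big)
\end{align}
on a hyperplane. Table \ref{alg:2} gives the procedure.

\begin{table}[htp]
\caption{Algorithm II: Algorithm for Problem (\ref{eq:main})}\label{alg:2}
\hrule\vspace{0.2cm}
\begin{itemize}
\item[a)] Set $h=\sqrt{\varepsilon}/4$ and $s_i=-7K\ln\Lambda+ih$ for $0\le i\le\lceil22K\ln\Lambda/h\rceil$.
\item[b)] For each $i$, minimize $\Phi(\mv{x})$ subject to $\mv{1}^T\mv{x}=s_i$. Set $p_k^{(i)}=e^{x_k}$ and $r_i=\ln(1+\Gamma_1(\mv{p}^{(i)}))$.
\item[c)] Solve (\ref{eq:sdp}) for each adjacent pair, and keep the $(i,a,b,\mv{Z})$ of largest value.
\item[d)] Return $\tau=1-a-b$, $\mv{S}=\mv{Z}/\tau$, $\mv{p}=(a\mv{p}^{(i)}+b\mv{p}^{(i+1)})/(a+b)$, the MMSE receivers of $\mv{p}$, and $\hat R=(1-6h^2)(ar_i+br_{i+1})$.
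\end{itemize}
\vspace{0.2cm}\hrule
\end{table}

\begin{theorem}\label{thm:upper}
For all channels, Algorithm II finds an $\varepsilon$-solution of problem (\ref{eq:main}) using $\lceil88K\varepsilon^{-1/2}\ln\Lambda\rceil$ SDPs. It can be implemented in $\varepsilon^{-1/2}\poly(L,\log(1/\varepsilon))$ bit operations.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:upper}.
\end{IEEEproof}

\subsection{Matching Lower Bound}

SETH asserts that for every $c<1$ there is an $l$ such that satisfiability of conjunctive normal form (CNF) formulas with $n$ variables and at most $l$ literals per clause cannot be decided in time $O(2^{cn})$.

\begin{theorem}\label{thm:lower}
Consider computing a number in $[(1-\varepsilon)R^*,R^*]$ for real, reciprocal and linearly independent channels.
\begin{itemize}
\item[1)] This task is NP-hard when $\varepsilon$ is given in binary. Thus it cannot be done in time $\poly(L,\log(1/\varepsilon))$ unless ${\rm P}={\rm NP}$.
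\item[2)] Under SETH, it cannot be done in time $\varepsilon^{-a}\poly(L,\log(1/\varepsilon))$ for any constant $a<1/2$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:lower}.
\end{IEEEproof}

Linear independence implies $K\le M$, so the hardness persists where zero-forcing is feasible. The construction also shows, without any complexity assumption, that unimodality can fail badly.

\begin{proposition}\label{prop:modes}
For every large $n$ there is a network with $K,M\le\poly(n)$ whose max-min throughput, as a function of $\tau$, has at least $2^n$ local maxima separated by points of strictly smaller throughput.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:modes}.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

This paper has determined how the cost of max-min throughput optimization in a multi-antenna WPCN depends on the accuracy. For a fixed time allocation, the alternating algorithm of \cite{LZC} needs a doubly logarithmic number of iterations in $1/\varepsilon$. When the time allocation is also optimized, the problem becomes NP-hard. It can then be solved at a cost proportional to $\varepsilon^{-1/2}$ up to logarithmic factors, and under SETH no smaller exponent is possible. The lower bounds are worst-case statements. They use many users, many antennas and a large dynamic range, and do not address typical fading channels.

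\begin{appendix}

\subsection{Proof of Proposition \ref{prop:curve}}\label{app:curve}

Put $p_k=e^{x_k}$ and $Q_{kj}=\sqrt{p_kp_j}\,\mv{h}_k^H\mv{C}^{-1}\mv{h}_j$. Differentiation and the matrix inversion lemma give
\begin{align}
\frac{\partial\Phi}{\partial x_k}=Q_{kk}=\frac{\Gamma_k}{1+\Gamma_k},\qquad
\mv{B}:=\nabla^2\Phi={\rm Diag}(Q_{kk})-\big(|Q_{kj}|^2\big)_{k,j}.
\end{align}
Since $\sum_jp_j\mv{h}_j\mv{h}_j^H=\mv{C}-\mv{I}$, we have
\begin{align}\label{eq:rows}
(\mv{B1})_k=p_k\|\mv{C}^{-1}\mv{h}_k\|^2>0 .
\end{align}
Thus $\mv{B}$ is symmetric and strictly diagonally dominant, with non-positive off-diagonal entries. It is therefore positive definite, and $\mv{B}^{-1}$ has non-negative entries.

As $\Phi(\mv{x})\ge\max_kx_k-\ln\Lambda$, the function $\Phi$ has a unique minimizer $\mv{x}(s)$ on each hyperplane $\mv{1}^T\mv{x}=s$. There $\nabla\Phi=\beta\mv{1}$ for some $\beta\in(0,1)$, so all users have the SINR $\gamma=\beta/(1-\beta)$. By the implicit function theorem, $\mv{x}$ and $\beta$ are analytic in $s$, and $\mv{B}\,d\mv{x}/ds=(d\beta/ds)\mv{1}$. It follows that $d\beta/ds=1/(\mv{1}^T\mv{B}^{-1}\mv{1})>0$ and
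\begin{align}
\mv{\mu}=\mv{B}^{-1}\mv{1},\qquad \bar\mu:=\sum_k\mu_k=\frac{ds}{d\beta}=\mv{\mu}^T\mv{B}\mv{\mu}.
\end{align}
Moreover, $1=(\mv{B\mu})_k\le\beta(1-\beta)\mu_k$, which proves 2). Since $\gamma\le\Lambda\min_kp_k\to0$ as $s\to-\infty$, the range of $\gamma$ is an interval $(0,\gamma_{\max})$.

Suppose that $\min_k\Gamma_k(\tilde{\mv{p}})\ge\gamma$ for a $\gamma$ in this interval, and that $\lambda=\max_kp_k(\gamma)/\tilde p_k>1$. At a maximizing $k$, (\ref{eq:mmse}) gives $\Gamma_k(\mv{p}(\gamma))\ge\Gamma_k(\lambda\tilde{\mv{p}})>\Gamma_k(\tilde{\mv{p}})\ge\gamma$, a contradiction. Hence $\tilde{\mv{p}}\ge\mv{p}(\gamma)$. The curve is unbounded, so no $\tilde{\mv{p}}$ attains $\gamma_{\max}$. This proves 1).

For 3), fix a point of the curve. Let $\mv{u}_k=\sqrt{p_k}\,\mv{C}^{-1/2}\mv{h}_k$ for $k\le K$, and let $\mv{u}_{K+i}=\mv{C}^{-1/2}\mv{e}_i$ and $\mu_{K+i}=0$ for $i\le M$. Then $\sum_j\mv{u}_j\mv{u}_j^H=\mv{I}$. With $\mv{A}_i=\sum_j\mu_j^i\mv{u}_j\mv{u}_j^H$ for $i=1,2$, we have
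\begin{align}
\mv{Y}:=\mv{A}_2-\mv{A}_1^2=\sum_j(\mu_j\mv{I}-\mv{A}_1)\mv{u}_j\mv{u}_j^H(\mu_j\mv{I}-\mv{A}_1)\succeq\mv{0},\qquad\Tr(\mv{Y})=\mv{\mu}^T\mv{B\mu}=\bar\mu .
\end{align}
Expanding $Q_{kk}(\mv{x}+t\mv{\mu})=e^{t\mu_k}\mv{u}_k^H(\mv{I}+t\mv{A}_1+t^2\mv{A}_2/2+O(t^3))^{-1}\mv{u}_k$ yields
\begin{align}
\frac{d^2}{dt^2}Q_{kk}(\mv{x}+t\mv{\mu})\Big|_{t=0}=\|(\mu_k\mv{I}-\mv{A}_1)\mv{u}_k\|^2-\mv{u}_k^H\mv{Y}\mv{u}_k .
\end{align}
Both terms on the right lie in $[0,\bar\mu]$. Differentiating $Q_{kk}=\beta$ twice along the curve therefore gives $|(\mv{B}\,d\mv{\mu}/d\beta)_k|\le\bar\mu$ for every $k$. Since $\mv{B}^{-1}$ is non-negative, $|d\mu_k/d\beta|\le\bar\mu(\mv{B}^{-1}\mv{1})_k=\bar\mu\mu_k$, which is 3).

\subsection{Proof of Theorem \ref{thm:rate}}\label{app:rate}

Write $\mv{p},\beta,\mv{\mu},\bar\mu,\mv{B}$ for the values at $\gamma^{(n)}$, and put $\omega=(1-e^{-2D_n})/2$. When $s$ increases by $\sigma$, each of $\mu_k$ and $\bar\mu$ changes by a factor in $[e^{-\sigma},e^{\sigma}]$. The derivative $d\ln p_k/ds$ is their ratio, so
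\begin{align}
\ln\frac{p_k(\gamma^*)}{p_k}\ge\frac{\mu_k}{\bar\mu}\int_0^{D_n}e^{-2\sigma}d\sigma=\frac{\omega\mu_k}{\bar\mu}.
\end{align}
Let $u_k=1+\omega\mu_k/\bar\mu\le1+\omega$. The powers $u_kp_k$ are at most $p_k(\gamma^*)$, so they are available in the DL step.

We evaluate these powers with the old receivers $\mv{w}_k=\sqrt{p_k}\,\mv{C}^{-1}\mv{h}_k$. By (\ref{eq:rows}) and $\mv{B\mu}=\mv{1}$, the ratio ${\rm SINR}/(1+{\rm SINR})$ of user $k$ equals
\begin{align}
\frac{u_k\beta^2}{\sum_j|Q_{kj}|^2u_j+(\mv{B1})_k}=\frac{u_k\beta^2}{u_k\beta-\omega/\bar\mu}\ge\beta+\frac{\omega}{\bar\mu(1+\omega)}.
\end{align}
The next UL step cannot lower the common SINR, so $\beta$ increases by at least $\omega/(\bar\mu(1+\omega))$ in this iteration. With $\Delta=D_n-D_{n+1}$, the same increase is at most $\int_0^\Delta e^\sigma d\sigma/\bar\mu=(e^\Delta-1)/\bar\mu$. Therefore
\begin{align}\label{eq:decr}
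\Delta\ge\ln\frac{1+2\omega}{1+\omega}\ge\omega-\tfrac32\omega^2\ge D_n-\tfrac52D_n^2 .
\end{align}
The second inequality follows by integrating $1/((1+\omega)(1+2\omega))\ge1-3\omega$, and the third from $D_n-D_n^2\le\omega\le D_n$. The logarithm in (\ref{eq:decr}) increases with $D_n$ and is at least $1/10$ at $D_n=1/5$. This proves (\ref{eq:rate}).

After $\lceil10D_1\rceil$ iterations we have $D_n\le1/5$. After $j$ more we have $\frac52D_n\le2^{-2^j}$, and $\gamma^{(n)}\ge(1-D_n)\gamma^*$ gives the iteration count.

Finally, let $\theta=\min\{1,\tau/(1-\tau)\}$. The covariance $\mv{I}/M$ allows $p_k=\theta\Lambda^{-2}$ for all $k$, and then
\begin{align}\label{eq:init}
\Gamma_k\ge\frac{\theta\Lambda^{-3}}{1+K/\Lambda}\ge\frac{\theta}{2\Lambda^3}.
\end{align}
The bound on $D_1$ follows from $p_k(\gamma^{(1)})\ge\gamma^{(1)}/\Lambda$ and $p_k(\gamma^*)\le\Lambda\tau/(1-\tau)$.

\subsection{Proof of Proposition \ref{prop:slow}}\label{app:slow}

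For $0<\delta<1$, take the reciprocal channels $(1,\delta,0)^T$, $(1,-\delta,0)^T$ and $(0,0,1)^T$. Choose $\tau$ so that $\gamma^*=2$, and $\mv{S}^{(1)}$ so that $\gamma^{(1)}=1$. On the curve, $p_3=\gamma$ and $p_1=p_2=p$. With
\begin{align}
a=\frac{2p}{1+2p},\qquad b=\frac{2\delta^2p}{1+2\delta^2p},
\end{align}
we have $\beta=Q_{11}=(a+b)/2$ and $Q_{12}=(a-b)/2$. Let $a_n,b_n$ be the values at $\gamma^{(n)}$. At $\gamma=1$ we have $2p=1/\delta$, so $b_1<\delta$. At $\gamma=2$ we have $1/3\le b\le2/3$, so $1/2\le2\delta^2p\le2$. Hence $D_1\to\infty$ as $\delta\to0$, and $D_1\le2\ln(1/\delta)+3\ln2$.

A DL step leaves user 3 with no spare energy, since a surplus could be moved to the first two antennas and all three SINRs raised. Thus $\gamma^{(n+1)}$ equals the value of the DL step. With the receivers $\mv{W}^{(n)}$, whichever of users 1 and 2 has less power has SINR at most $Q_{11}^2/Q_{12}^2$. Consequently,
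\begin{align}
a_{n+1}+b_{n+1}\le\frac{(a_n+b_n)^2}{a_n^2+b_n^2}\le1+\frac{2b_n}{a_n}.
\end{align}
Since $a_n+b_n\ge1$, we have $a_n\ge1/2$ and $1-a_{n+1}\le1-a_n\le b_n$. It follows that $b_{n+1}\le5b_n$. Now $\gamma^{(n)}\ge3/2$ requires $b_n\ge1/5$, and hence $n>\log_5(1/\delta)\ge D_1/4-1$.

\subsection{Proof of Theorem \ref{thm:upper}}\label{app:upper}

First, we locate the optimum. Taking $\tau=1/2$ in (\ref{eq:init}) gives $R^*>\Lambda^{-3}/8\ge\Lambda^{-6}$. On the curve, $\gamma\le\Lambda p_k$ and $F\ge p_k/\Lambda$. As $\ln(1+\gamma)\le\min\{\gamma,\sqrt\gamma\}$, we obtain $R(\gamma)\le\min\{\Lambda p_k,\Lambda^{3/2}p_k^{-1/2}\}$. Thus $R(\gamma)\ge\Lambda^{-6}$ forces $\Lambda^{-7}\le p_k\le\Lambda^{15}$ for all $k$, and the supremum in (\ref{eq:ratio}) is attained within the sampled range.

Next, we compare an arc with its chord, using $r$ as the parameter. The slope $m_k=dp_k/dr=(1-\beta)p_k\mu_k$ satisfies
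\begin{align}
\frac{d\ln m_k}{ds}=\frac{\mu_k-1/(1-\beta)}{\bar\mu}+\frac{d\ln\mu_k}{ds}\in[-1,2]
\end{align}
by Proposition \ref{prop:curve}. So $m_k$ varies by a factor of at most $e^{2h}$ on $[r_i,r_{i+1}]$, while $p_k$ varies by a factor of at most $e^h$. By the mean value theorem, the linear interpolant $\hat p_k$ satisfies, for $h\le1/4$,
\begin{align}\label{eq:chord}
|\hat p_k(r)-p_k(r)|\le(e^{2h}-1)\big(p_k(r)-p_k(r_i)\big)\le3h^2p_k(r).
\end{align}

The value of (\ref{eq:sdp}) is the maximum of $r/(1+E(\hat{\mv{p}}(r)))$ over $[r_i,r_{i+1}]$, as one sees by setting $r=(ar_i+br_{i+1})/(a+b)$. By (\ref{eq:chord}), the largest of these values is at least $R^*/(1+3h^2)$. Hence $\hat R\ge(1-9h^2)R^*=(1-9\varepsilon/16)R^*$. The returned design is feasible by the constraints of (\ref{eq:sdp}). By (\ref{eq:mmse}) and (\ref{eq:chord}), its SINRs are at least $(e^r-1)(1-3h^2)/(1+3h^2)$. By concavity of the logarithm, its throughput is at least $(1-6h^2)(a+b)r=\hat R$.

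Last, we account for finite precision. The ellipsoid method minimizes an efficiently computable convex function to additive accuracy $\zeta$, over a convex body with an efficient membership test and known inner and outer balls, in time polynomial in the encoding length and $\log(1/\zeta)$ \cite[Section 4.3]{GLS}.

In step b), comparison with the point $(s_i/K)\mv{1}$ gives $\max_kx_k=O(\ln\Lambda)$ at the minimizer, and hence $\|\mv{x}\|_\infty=O(K\ln\Lambda)$. On a box of this size, (\ref{eq:rows}) gives $\mv{B}\succeq\Lambda^{-O(K)}\mv{I}$. Thus $\mv{p}^{(i)}$ and $r_i$ can be found to relative accuracy $\zeta$ in time $\poly(L,\log(1/\zeta))$. The feasible set of (\ref{eq:sdp}) is bounded. It contains a ball of radius $\Lambda^{-O(K)}$ centered at a point with $\mv{Z}=\mv{I}/(2M)$ and small $a=b$. We can therefore solve it to additive accuracy $\zeta\Lambda^{-6}$ in the same time, restoring exact feasibility by a short move toward that center. These errors change the estimates above by factors $1\pm O(\zeta)$. Taking $\zeta$ to be a small constant multiple of $\varepsilon$, and lowering $\hat R$ accordingly, completes the proof.

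\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We first construct a four-user UL whose balanced power is strongly concave at one point. We then cancel this concavity with the value of a linear program (LP), so that the cancellation is almost exact only at points that encode satisfying assignments. Finally, we realize the LP in the DL and make the channels reciprocal.

\subsubsection{A non-convex power curve}
Suppose that user $j$ has the UL channel $\mv{e}_0+\delta_j\mv{e}_j$ and that no other user reaches antenna $j$. Taking a Schur complement in (\ref{eq:mmse}) shows that, for every other user, user $j$ and its private antenna may be replaced by additional noise of power
\begin{align}
z_j=\frac{p_j}{1+\delta_j^2p_j}
\end{align}
on antenna $0$. We call a set of $J\ge2$ such users with $\delta_j=\delta$ a \emph{$(J,\delta)$-cluster} on antenna $0$.

\begin{lemma}\label{lem:cluster}
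If all members of a $(J,\delta)$-cluster have SINR at least $\gamma$, then each satisfies $\delta^2z_j\ge1-J/((J-1)(1+\gamma))$.
\end{lemma}
\begin{IEEEproof}
It suffices to treat the member $j$ of least power. Put $u=\delta^2p_j$. Removing all users outside the cluster gives
\[
\gamma\le u+\frac{p_j}{1+\sum_{i\ne j}z_i}\le u+\frac{1+u}{J-1}.
\]
Thus $1+\gamma\le(1+u)J/(J-1)$. Since $\delta^2z_j=1-1/(1+u)$, the claim follows.
\end{IEEEproof}

Consider the UL formed by a $(3,\delta)$-cluster on antenna $0$ and a fourth user with channel $\mv{e}_0+\mv{e}_4$. The private antennas make every $\gamma$ attainable, with cluster powers at most $\gamma/\delta^2$. Let $q(\gamma)$ be the balanced power of the fourth user.

\begin{lemma}\label{lem:q}
We have $\gamma/2\le q\le\gamma$ and $0\le q'\le4$. There are rational numbers $\delta>0$ and $\gamma_0\in(0.49,0.51)$ with $q''(\gamma_0)<-3000$.
\end{lemma}
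\begin{IEEEproof}
Let $u_j=\delta_j^2p_j$ and $Z=1+\sum_{j=1}^4z_j$, where $\delta_4=1$ and $u_4=q$. The balance equations are $\gamma=u_j+p_j/(Z-z_j)$, or equivalently $1+u_j=(1+\gamma)(1-z_j/Z)$. Their sum is
\[
4+\sum_ju_j=(1+\gamma)(3+1/Z).
\]
All $u_j$ and $Z$ increase with $\gamma$, so $0\le q'\le3+1/Z\le4$.

By symmetry, the cluster members share one value $z$ of $z_j$. The fourth equation gives $d(\gamma):=\gamma-q=\gamma/(2+3z)\in[0,\gamma/2]$. Let $\theta=10^{-5}$. At $\gamma=1/2-\theta$, the cluster powers $1/(2\theta)$ and the fourth power $\gamma$ give all users SINR at least $\gamma$, because $1/(2+4\theta)\ge\gamma$. Hence $z\le1/(2\theta)$ and $d(1/2-\theta)\ge\theta/8$ for every $\delta$.

By Lemma \ref{lem:cluster}, $d(\gamma)\to0$ as $\delta\to0$ for each $\gamma>1/2$. Since $|d'|\le3$, also $d(1/2)\to0$. Fix a rational $\delta$ with $d(1/2)\le\theta/32$. Then $d(1/2-\theta)-2d(1/2)+d(1/2+\theta)\ge\theta/16$. So $d''\ge1/(16\theta)=6250$ somewhere within $\theta$ of $1/2$, and a nearby rational point serves as $\gamma_0$.
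\end{IEEEproof}

Fix these $\delta$ and $\gamma_0$. For $0<\gamma<1$, put $t=1/(1-\gamma)$ and $t_0=1/(1-\gamma_0)<2.05$, and define
\begin{align}
G(\gamma)&=\gamma(3+t)+\frac{q(\gamma)}{100},&c_1&=(1+\gamma_0)G'(\gamma_0),\nonumber\\
c_0&=c_1\ln(1+\gamma_0)-G(\gamma_0),&f(t)&=\frac{c_1\ln(1+\gamma)-c_0-G(\gamma)}{\gamma}.\label{eq:f}
\end{align}
We have $G(\gamma_0)<2.58$ and $6.84<G'(\gamma_0)<7.21$, so $R_0:=c_0/c_1$ lies in $(0.14,0.5)$. The numerator of $f$ vanishes at $\gamma_0$ together with its first derivative. Its second derivative there exceeds $30-2/0.49^3-7.21/1.49>0$. Thus
\begin{align}
f(t_0)=f'(t_0)=0,\qquad f''(t_0)>0 .
\end{align}
Apart from the term $-q/100$, the numerator is concave, so by $0\le q'\le4$ it is at most $0.04|\gamma-\gamma_0|$. Hence $f(t)\le0.4|t-t_0|$ for $\gamma\ge0.1$. Choose $\rho>0$ such that $f\ge0$ and $|f'|\le1/2$ within distance $\rho$ of $t_0$. Treating $|t-t_0|\le\rho$ and $|t-t_0|>\rho$ separately gives
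\begin{align}\label{eq:cone}
f(t)\le f(T)+\tfrac12|t-T|\qquad\text{if }\gamma\ge0.1\text{ and }|T-t_0|\le\rho/5 .
\end{align}
The graph of $q$ is semialgebraic over $\mathbb{Q}$, so its derivatives at $\gamma_0$ are fixed algebraic numbers. Therefore $c_0$, $c_1$ and any fixed Taylor coefficient of $f$ at $t_0$ can be computed in time polynomial in the number of bits required.

\subsubsection{Encoding a formula}
Fix $l\ge3$. Take a CNF formula with $n$ variables, no repeated clauses, and at most $l$ literals per clause. Below, $n$ is sufficiently large. The constants $c,C>0$ may change from line to line, and they and all polynomial bounds depend only on $l$. Set
\begin{align}
\nu=\lceil n/l\rceil,\qquad b=2^{l+4},\qquad m=2l+10,\qquad\eta=2^{-\nu},\qquad\text{so that}\quad\eta^2b^{-2\nu}=\eta^m .
\end{align}
After padding, group the variables into $l$-bit digits $X_1,\dots,X_\nu\in\{0,\dots,2^l-1\}$. Put $Y=\sum_ib^{-i}X_i\in[0,1]$.

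Let $N=\binom{\nu}{m}$. A vector $\mv{y}$ has one entry $y_I(x)$ for each set $I$ of $m$ digits and each assignment $x$ to them. Put $|\mv{y}|=N^{-1}\sum_{I,x}y_I(x)$. For each pair $I\ne I'$ and each assignment to $I\cap I'$, possibly empty, a \emph{consistency form} $\chi(\mv{y})$ is the difference between the masses that $y_I$ and $y_{I'}$ give to that assignment. Let
\begin{align}
\mathcal{P}=\{\mv{y}\ge\mv{0}:|\mv{y}|=1,~\chi(\mv{y})=0\text{ for all }\chi\}.
\end{align}
Its points are families of probability distributions that agree on their overlaps. Each assignment to all the digits gives such a family of point masses.

For each monomial of degree at most $m$ in the digits, and for each indicator that a clause is violated, fix a set $I$ containing the digits involved. Define $\mathbb{E}_{\mv{y}}$ of it by summing against $y_I$, and extend linearly to polynomials. On $\mathcal{P}$, the choice of $I$ is immaterial. Let $U(\mv{y})$ be the sum of $\mathbb{E}_{\mv{y}}$ over the violation indicators, and let $f_m$ be the Taylor polynomial of $f$ at $t_0$ of degree $m$. Define the linear forms
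\begin{align}
T(\mv{y})=t_0|\mv{y}|+\eta\,\mathbb{E}_{\mv{y}}Y,\qquad
\ell(\mv{y})=\mathbb{E}_{\mv{y}}f_m(t_0+\eta Y)+\eta^2U(\mv{y}).
\end{align}
The coefficients of $\ell$ and of $T-t_0|\cdot|$ have absolute sum at most $\eta\,\poly(n)$. For $\mv{y}\in\mathcal{P}$, let $v_i$ be the variance of $X_i$, and put $V(\mv{y})=\sum_ib^{-2i}v_i$.

\begin{lemma}\label{lem:jensen}
For $\mv{y}\in\mathcal{P}$, we have $\ell-f(T)\ge c\eta^2(U+V)-C\eta^{m+1}$. At a satisfying assignment, $|\ell-f(T)|\le C\eta^{m+1}$. If the formula is unsatisfiable, then $U+V\ge b^{-2\nu}/2$ throughout $\mathcal{P}$.
\end{lemma}
\begin{IEEEproof}
Write $\mathbb{E}=\mathbb{E}_{\mv{y}}$, $\xi_i=X_i-\mathbb{E}X_i$ and $\Delta=\sum_ib^{-i}\xi_i$. Let $X_i'$ be an independent copy of $X_i$. As the digits are integers,
\[
\mathbb{E}|\xi_i|\le\mathbb{E}|X_i-X_i'|\le\mathbb{E}(X_i-X_i')^2=2v_i .
\]
Bounding the factor with the larger index by $2^l$, we obtain
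\[
\sum_{i\ne j}b^{-i-j}\,\mathbb{E}|\xi_i\xi_j|\le\frac{4\cdot2^l}{b-1}V\le\frac V2 .
\]
Hence $\mathbb{E}\Delta^2\ge V/2$. For $2\le j\le m$, every term of $\Delta^j$ involves at most $m$ digits, so it is averaged over a genuine distribution. Bounding all but two factors by $2^l$ and using $\sum_i2^lb^{-i}\le1$ gives $|\mathbb{E}\Delta^j|\le3V/2$. Since $\mathbb{E}\Delta=0$ and $T\in[t_0,t_0+\eta]$, expanding $f_m$ at $T$ yields
\[
\mathbb{E}f_m(T+\eta\Delta)-f_m(T)\ge\eta^2V\big(f_m''(T)/4-C\eta\big)\ge c\eta^2V .
\]
Also $|f_m(T)-f(T)|\le C\eta^{m+1}$, and $\ell=f_m(T)$ at a satisfying assignment. This proves the first two claims.

Let $\hat x_i$ be a most likely value of $X_i$. Then
\begin{align}\label{eq:mode}
\Pr(X_i\ne\hat x_i)\le\Pr(X_i\ne X_i')\le2v_i .
\end{align}
If the formula is unsatisfiable, the assignment $\hat x$ violates some clause. Thus $U\ge1-2\sum_iv_i\ge1-2b^{2\nu}V$, which gives the last claim.
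\end{IEEEproof}

Let $\phi(t)$ be the value of the LP
\begin{align}\label{eq:lp}
\mathop{\mathtt{Minimize}}_{\mv{y}\ge\mv{0},\ y_0\ge0}&~~3|\mv{y}|+T(\mv{y})+\ell(\mv{y})+2y_0\nonumber\\
\mathtt{Subject\ to}&~~|\mv{y}|\pm\chi(\mv{y})/N\ge1\quad\text{for all }\chi\text{ and both signs},\nonumber\\
&~~T(\mv{y})+y_0\ge t.
\end{align}
It has $\poly(n)$ variables and constraints. Its constraint rows are nonzero and non-negative, and its cost coefficients are at least $1/N$.

\begin{lemma}\label{lem:lp}
$\phi(t)=3+t+\min_{\mv{y}\in\mathcal{P}}\{\ell(\mv{y})+|t-T(\mv{y})|\}$.
\end{lemma}
\begin{IEEEproof}
After optimizing $y_0$, the objective is $3|\mv{y}|+t+\ell+|t-T|$. Every point of $\mathcal{P}$ is feasible. Conversely, let $\mv{y}$ be feasible and put $\theta=|\mv{y}|-1$. Then $\theta\ge0$ and $|\chi(\mv{y})|\le N\theta$ for all $\chi$.

View $y_I$ as a function of $lm$ bits. For a set $A$ of these bits, its Walsh coefficient is $\sum_xy_I(x)(-1)^{\sum_{a\in A}x_a}$. Coefficients with the same $A$ and different $I$ differ by at most $CN\theta$, and those with $A=\emptyset$ are within $CN\theta$ of $1$. Replace all coefficients with the same $A$ by one of them, or by $1$ if $A=\emptyset$, and invert the transforms. This gives consistent signed measures $\mv{y}'$ of unit mass with $\|\mv{y}'-\mv{y}\|_\infty\le\theta':=CN\theta$. Then
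\[
\mv{y}''=\frac{\mv{y}'+\theta'\mv{1}}{1+2^{lm}\theta'}\in\mathcal{P},\qquad\|\mv{y}''-\mv{y}\|_\infty\le CN\theta .
\]
Replacing $\mv{y}$ by $\mv{y}''$ raises the objective by at most $(-3+t_0+\eta\,\poly(n))\theta\le0$.
\end{IEEEproof}

\subsubsection{Realization as a network}
Write (\ref{eq:lp}) as $\min\{\sum_i\kappa_ix_i:\mv{x}\ge\mv{0},~\sum_iA_{ji}x_i\ge\pi_j,~\forall j\}$, where $\pi_j\in\{1,t\}$. Use one DL antenna for each variable. Take a Sylvester--Hadamard matrix $(H_{ai})$ of the least order not below the number of variables. For every constraint $j$ and every row $a$, create a group of users with the DL channel
\begin{align}
\mv{g}_{j,a}=\big(H_{ai}\sqrt{A_{ji}/\kappa_i}\big)_i .
\end{align}
Each group reaches one UL antenna of its own, with unit gain. If $\pi_j=1$, the group has one user, whose balanced power is $\gamma$. If $\pi_j=t$, it has two users, whose balanced power is $\gamma/(1-\gamma)=\gamma t$.

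The DL cost of these users is exactly $\gamma\phi(t)$. Indeed, averaging $\mv{g}_{j,a}^H\mv{Z}\mv{g}_{j,a}\ge\gamma\pi_j$ over $a$ gives $\sum_iA_{ji}Z_{ii}/\kappa_i\ge\gamma\pi_j$, and for diagonal $\mv{Z}$ this averaged condition is also sufficient.

Add the four users of Lemma \ref{lem:q} on new UL antennas. In the DL they share one new antenna, with power gain $100$ for the fourth user and $200/\delta^2$ for the cluster. Since $q\ge\gamma/2$, their DL cost is $q/100$. Multiply all DL channels by $\sqrt{c_0}$, and pad all vectors with zeros to a common length. The resulting real network $\mathcal{N}$ has polynomially bounded $K$, $M$ and channel norms. It has $\gamma_{\max}=1$ and $c_0F=q/100+\gamma\phi(t)$. By (\ref{eq:ratio}), (\ref{eq:f}) and Lemma \ref{lem:lp},
\begin{align}\label{eq:R}
\frac{R_0}{R(\gamma)}=1+\frac{\gamma\,\psi(t)}{c_1\ln(1+\gamma)},\qquad
\psi(t)=\min_{\mv{y}\in\mathcal{P}}\{\ell+|t-T|-f(t)\}.
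\end{align}
For $\gamma\ge0.1$, (\ref{eq:cone}) and Lemma \ref{lem:jensen} give
\begin{align}\label{eq:psi}
\psi(t)\ge\min_{\mv{y}\in\mathcal{P}}\{c\eta^2(U+V)+\tfrac12|t-T|\}-C\eta^{m+1}.
\end{align}
For an unsatisfiable formula, this is at least $c\eta^m$. For a satisfying assignment $x$, we have $\psi(t_0+\eta Y(x))\le C\eta^{m+1}$. For $\gamma<0.1$, we have $R(\gamma)<0.1<R_0-0.04$. We conclude that
\begin{align}\label{eq:gap}
R^*\ge R_0-C\eta^{m+1}~\text{ if the formula is satisfiable},\qquad R^*\le R_0-c\eta^m~\text{ otherwise}.
\end{align}

\subsubsection{Reciprocal and rational channels}
We need the following continuity estimate.

\begin{lemma}\label{lem:perturb}
Suppose that two networks have the same $K$ and $M$, that all their channel vectors have norm at most $A$, and that corresponding vectors differ by at most $\zeta$ in norm. Then their optimal values differ by at most $8KA^3\zeta$.
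\end{lemma}
\begin{IEEEproof}
Use in both networks the same $\tau$, $\mv{S}$, unit receivers and fractions $\theta_j\in[0,1]$, with $p_j=\theta_j\bar P_j$. Put $\omega=\tau/(1-\tau)$ and $a_{kj}=\theta_j(\mv{g}_j^H\mv{S}\mv{g}_j)|\mv{w}_k^H\mv{h}_j|^2$. The throughput of user $k$ is
\[
(1-\tau)\Big[\ln\Big(1+\omega\sum_ja_{kj}\Big)-\ln\Big(1+\omega\sum_{j\ne k}a_{kj}\Big)\Big].
\]
Each $a_{kj}$ changes by at most $4A^3\zeta$, the function $\ln(1+x)$ is $1$-Lipschitz for $x\ge0$, and $(1-\tau)\omega\le1$.
\end{IEEEproof}

Let $\Theta=2^{n^2}$. We build a reciprocal network $\mathcal{N}'$ with three sets of antennas, of sizes $M$, $M$ and $21M$. User $k$ of $\mathcal{N}$ gets the channel $(\Theta\mv{g}_k,\Theta^{-1}\mv{h}_k,\mv{0})$. On each antenna of the first set, we add a $(21,\Theta^{-4})$-cluster with private antennas in the third set, and multiply its channels by $\Theta^5$. These clusters are cheap to charge, and they make the first set useless in the UL. We claim that
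\begin{align}\label{eq:recip}
R^*(\mathcal{N})-21M\Theta^{-4}\le R^*(\mathcal{N}')\le\max\{0.1,\ R^*(\mathcal{N})+\Theta^{-2}\poly(n)\}.
\end{align}

For the lower bound, take $\gamma<1$. Give the original users the powers $\Theta^2p_k(\gamma)$, charge them from the first set, and receive them on the second. Give each cluster member the power $\gamma\Theta^{-2}$, and charge and receive it on its private antenna. All SINRs equal $\gamma$, and the DL cost is at most $F(\gamma)+21M\Theta^{-4}$.

For the upper bound, take a design for $\mathcal{N}'$ with throughput above $0.1$. All its SINRs exceed $0.1$. After absorbing the factor $\Theta^5$ into the cluster powers, Lemma \ref{lem:cluster} shows that the clusters add noise of power at least $\frac{21}{22}\Theta^8$ to each antenna of the first set. Replace the clusters by this noise, whiten it, and write the remaining powers as $\Theta^2p_k$. The powers $p_k$ are then feasible, with unchanged MMSE SINRs, for the DL channels $(\mv{g}_k,\Theta^{-2}\mv{h}_k,\mv{0})$ and UL channels $(\mv{a}_k,\mv{h}_k,\mv{0})$, where $\|\mv{a}_k\|\le2\Theta^{-2}\|\mv{g}_k\|$. The network with DL channels $(\mv{g}_k,\mv{0},\mv{0})$ and UL channels $(\mv{0},\mv{h}_k,\mv{0})$ has the optimal value $R^*(\mathcal{N})$. Lemma \ref{lem:perturb} now gives (\ref{eq:recip}).

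Finally, approximate every channel entry of $\mathcal{N}'$ to within $\Theta^{-20}$ by a multiple of $\Theta^{-20}$. Give each user one further private antenna with entry $\Theta^{-20}$. The channels are now rational, real, reciprocal and linearly independent, and they are computable in time $\poly(n)$. By Lemma \ref{lem:perturb} with $A=O(\Theta^5)$, the optimal value changes by at most $\Theta^{-5}\poly(n)$. All errors are $o(\eta^{m+1})$, so (\ref{eq:gap}) holds for the final network.

\subsubsection{Completion of the proof}
By (\ref{eq:gap}), satisfiability is decided by a number in $[(1-\varepsilon)R^*,R^*]$ when $\varepsilon$ is a small constant multiple of $\eta^m$. For this choice,
\begin{align}
L=\poly(n),\qquad1/\varepsilon=O\big(2^{(2+10/l)n}\big).
\end{align}
Taking $l=3$ proves 1). An algorithm as in 2), with $0\le a<1/2$, would decide satisfiability in time $2^{a(2+10/l)n}\poly(n)$. For all sufficiently large $l$, this is at most $2^{(a+1/2)n}\poly(n)$. As $a+1/2<1$ does not depend on $l$, this contradicts SETH.

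\subsection{Proof of Proposition \ref{prop:modes}}\label{app:modes}

Take $l=3$ and build $\mathcal{N}$ from the formula with $n$ variables and no clauses. The points $t_x=t_0+\eta Y(x)$ are at least $2^n$ distinct points of the lattice $t_0+\eta b^{-\nu}\mathbb{Z}$. At each of them, $R\ge R_0-C\eta^{m+1}$.

Let $t=t_x\pm\eta b^{-\nu}/2$, let $\mv{y}\in\mathcal{P}$, and let $\hat x$ be as in (\ref{eq:mode}). Then $|T-t_{\hat x}|\le\eta\sum_ib^{-i}2^{l+1}v_i\le2^{l+1}\eta b^\nu V$. Hence
\begin{align}
|t-T|+2^{l+1}\eta b^\nu V\ge|t-t_{\hat x}|\ge\eta b^{-\nu}/2 .
\end{align}
Multiplying by $\eta b^{-\nu}\le1$ gives $|t-T|+2^{l+1}\eta^2V\ge\eta^m/2$. By (\ref{eq:R}) and (\ref{eq:psi}), $R\le R_0-c\eta^m$ at $t$. Each of the disjoint intervals $|t-t_x|<\eta b^{-\nu}/2$ thus contains a local maximum that exceeds the values at its endpoints. The claim follows because $\tau=F/(1+F)$ is a continuous and strictly increasing function of $t$.

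\end{appendix}

\end{document}
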